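\documentclass[onecolumn,english,amsmath,amssymb]{revtex4}
\newcommand{\bond}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Complete classification of the metastable Bose-Einstein condensates
in a circular array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metastable states of repulsive bosons in a circular array are determined
in the Gross-Pitaevskii theory of the Bose-Hubbard model, with no assumption
on the form of the condensate. We prove that every stationary state of
non-uniform density has a direction of negative curvature of the energy at
fixed atom number. This holds for any number of sites $M\geq3$, any repulsion
and any flux through the ring. The local minima of the energy are therefore
exactly the states of well-defined quasimomentum that satisfy the strict
Landau criterion. It follows that a condensate on the Landau boundary is never
metastable, that the loss of superflow is always discontinuous, and that the
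number of metastable states is given by a closed formula.
\end{abstract}
\maketitle

\section{Introduction}

A persistent current is usually understood as a local minimum of the energy.
For bosons in a ring-shaped optical lattice, the question of which currents
can persist is then a question about the Gross-Pitaevskii energy of the
Bose-Hubbard model. The best known stationary points of this energy are the
plane waves. Their stability was studied in infinite lattices
\cite{Wu,Smerzi} and in circular arrays \cite{Paraoanu,Matsushita}. Matsushita
and de Passos \cite{Matsushita} used the Bogoliubov spectrum to find which
plane waves are energetically stable, and concluded that superflow is confined
to the central region of the Brillouin zone. Later work included rotation,
chaos and nonlinear resonances \cite{AVC,AC,Rajat}. On the ring, these
stability diagrams all refer to plane waves.

The Gross-Pitaevskii equation has other solutions, however. Non-uniform
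branches bifurcate from the plane waves \cite{GI}, and lattices support
period-doubled states \cite{Machholm}, soliton trains \cite{Munoz} and pinned
dark solitons \cite{Lustri}. The spectrum of the plane waves does not tell
whether one of these states is a local minimum. In the continuous ring the
stationary states are elliptic functions and can be examined explicitly
\cite{Carr,Gallay}. Multistability is also well understood in rings of phase
variables with frozen amplitudes \cite{Manik,Buescu}. On the lattice with free
amplitudes there is no formula for the general solution, and to our knowledge
the local minima have not been classified.

In this paper we give the classification for all values of the parameters. We
show that no non-uniform state is energetically stable. The criterion of
Refs.~\cite{Paraoanu,Matsushita}, which was a test for one family of
solutions, becomes a necessary and sufficient condition among all condensates.
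We also decide the borderline case, on which the Bogoliubov theory is silent.

The proof perturbs a solution along the first and second differences of its
own density. In the continuum, the use of derivatives of a solution as
unstable directions goes back to Casten and Holland and to Matano
\cite{Casten,Matano}, and the second derivative was used for thin films by
Laugesen and Pugh \cite{Laugesen}. We also borrow the idea of ordering a
solution by comparing it with its reflections \cite{Weth}. The lattice has no
translational zero mode, and the signs have to be obtained from new identities
and from an estimate on each bond.

The paper is organized as follows. Section II defines the model and states the
result. In Section III we compute the second variation along the two
perturbations and find the shape that a stable density profile must have.
Section IV contains the stability analysis, and Section V our conclusions. The
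algebra and the bond estimates are given in two appendices.

\section{The Gross-Pitaevskii equation of the Bose-Hubbard ring}

\subsection{The energy functional}

Consider $N$ atoms on a ring of $M\geq3$ sites, with hopping $J>0$, on-site
repulsion $U>0$ and flux $\Phi$. The array of Ref.~\cite{Matsushita} has
$\Phi=0$. Let all atoms occupy one orbital $z_j$, with $\sum_j|z_j|^2=N$. Put
$U_N=U(1-1/N)$, $\psi_j=(U_N/J)^{1/2}z_j$ and $\rho_j=|\psi_j|^2$. Up to a
positive factor, the mean value of the Bose-Hubbard Hamiltonian is
\begin{equation}
{\cal E}=\sum_j\Big[-2\,{\rm Re}(\psi_j^*\psi_{j+1})+\tfrac12\rho_j^2\Big],
\qquad \sum_j\rho_j=2rM,\qquad \psi_{j+M}=e^{i\Phi}\psi_j ,
\label{energy}
\end{equation}
where $r=NU_N/2JM$. For $N\gg1$ this is the control parameter $r$ of
Ref.~\cite{Matsushita}. The stationary states obey the Gross-Pitaevskii
equation
\begin{equation}
\psi_{j+1}+\psi_{j-1}=x_j\psi_j,\qquad x_j=\rho_j-\mu ,
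\label{GP}
\end{equation}
with $\mu$ the chemical potential in units of $J$. The second variation at
fixed atom number is
\begin{equation}
Q=\sum_j\Big[-2\,{\rm Re}(\zeta_j^*\zeta_{j+1})+x_j|\zeta_j|^2
+2\big({\rm Re}\,\psi_j^*\zeta_j\big)^2\Big],
\qquad \sum_j{\rm Re}\,\psi_j^*\zeta_j=0 ,
\label{Q0}
\end{equation}
where $\zeta$ obeys the same boundary condition as $\psi$. We call a solution
\emph{stable} if $Q\geq0$ for all such $\zeta$. We call it \emph{metastable}
if it is a local minimum of (\ref{energy}), so that the ground state is
included. Metastable states are stable.

\subsection{The metastable condensates}

The plane waves are $\psi_j=\sqrt{2r}\,e^{ipj}$, up to a global phase, with
$p=(2\pi q+\Phi)/M$ and $q$ an integer. We take $-\pi<p\leq\pi$. Define
$p_c\in(\pi/M,\pi/2)$ by
\begin{equation}
\cos p_c=\tfrac12\Big(\sqrt{r^2+4\cos^2(\pi/M)}-r\Big).
\label{pc}
\end{equation}

\medskip
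\noindent\textbf{Theorem.} \emph{Let $M\geq3$, $r>0$ and $\Phi$ be arbitrary.}

\emph{(i) Every stable solution of (\ref{GP}) is a plane wave.}

\emph{(ii) The local minima of (\ref{energy}) are exactly the plane waves with
$|p|<p_c$. Each is strict up to the global phase.}
\medskip

The condition $|p|<p_c$ says that $\cos p>0$ and
$\sin(p-\pi/M)\sin(p+\pi/M)<r\cos p$, which is the criterion of
Ref.~\cite{Matsushita}. The new content is part (i), together with the
exclusion of $|p|=p_c$.

\section{The fluctuations around a general condensate}

\subsection{The second variation}

Write $\psi_j^*\psi_{j+1}=b_j+iI_j$. Multiplying (\ref{GP}) by $\psi_j^*$
shows that the current $I_j=I$ is constant and that
\begin{equation}
b_j+b_{j-1}=x_j\rho_j,\qquad b_j^2+I^2=\rho_j\rho_{j+1}.
\label{rb}
\end{equation}
If $I=0$, the perturbation $\zeta_j=i\psi_{j+1}$ is admissible and gives
$Q=-\frac12\sum_j(\rho_{j+1}-\rho_j)^2$. A stable state without current is
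therefore uniform.

Now let $I\neq0$, so that $\psi$ has no zeros. With
$\zeta_j=\psi_j(f_j+i\eta_j)$ and $\chi_j=\eta_{j+1}-\eta_j$,
\begin{equation}
Q=\sum_j\Big[b_j(f_{j+1}-f_j)^2+b_j\chi_j^2+2I(f_j+f_{j+1})\chi_j
+2\rho_j^2f_j^2\Big],
\qquad \sum_j\rho_jf_j=\sum_j\chi_j=0 .
\label{Q}
\end{equation}
A unit change of the phase at the single site $j$ gives $Q=x_j\rho_j$, so
stability requires $x_j\geq0$. If $x_j=0$, this perturbation is a null vector
of a nonnegative form. Its cross term $2I(f_{j-1}-f_{j+1})$ would then vanish
for every admissible $f$, which is false. At a site of maximal density,
(\ref{GP}) gives $x_j\leq2$. Thus a stable state satisfies
\begin{equation}
0<x_j\leq2,\qquad \mu<\rho_j\leq m,\qquad |b_j|<m,\qquad
\text{where } m\equiv\mu+2 .
\label{range}
\end{equation}
From here to the end of Section IV\,A we suppose that $\psi$ is stable and
non-uniform, and we look for a contradiction.

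\subsection{Two perturbations}

Define
\[
h_j=\rho_j+x_j,\quad K_j=x_jh_j,\quad Y_j=K_j-1,\quad
d_j=\rho_{j+1}-\rho_j,\quad D_j=d_j-d_{j-1},\quad e_j=b_j-b_{j-1}.
\]
When a single bond $(j,j+1)$ is considered we drop the index, and a prime
denotes the site $j+1$. Thus $d=\rho'-\rho$, $e=2b-x\rho$ and
$e'=x'\rho'-2b$. We put
\[
P=\rho\rho',\qquad \sigma=\rho+\rho',\qquad X=x+\rho'=x'+\rho=h+d=h'-d .
\]
Equations (\ref{rb}) give the recurrences
\begin{equation}
x_je_j=d_j+d_{j-1},\qquad e_j+e_{j+1}=X_jd_j .
\label{rec}
\end{equation}
On a bond with $d\neq0$ let
\begin{equation}
t=\frac ed,\quad t'=\frac{e'}d=X-t,\quad \varepsilon=t'-t,\quad
g=\rho t'-\rho't=\rho X-\sigma t,\quad \gamma=P+4+2b-4tt' .
\label{bondvar}
\end{equation}
Bonds with $d=0$ contribute nothing to the sums below. Exchanging the two ends
of a bond exchanges $t$ with $t'$, reverses the signs of $d,\varepsilon,g$,
and preserves $\gamma$. Since $\rho t'+\rho't=P+2b=\rho X+td$, we have four
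equivalent expressions,
\begin{equation}
\gamma=4+\rho X+td-4tt'
=\varepsilon^2+4-x'X+td
=\frac{\rho\varepsilon^2}{X}+td+4\Big(1-\frac{x'tt'}{X}\Big)
=\frac{g^2+4I^2}{P}-2b .
\label{gamma}
\end{equation}

Write $I\chi_j=b_j(f_j+f_{j+1})+\lambda_j$ and consider the perturbations
\begin{eqnarray}
(1)&&\quad \rho_jf_j=d_j+d_{j-1},\qquad \lambda_j=-2X_jd_j,\nonumber\\
(2)&&\quad \rho_jf_j=d_j-d_{j-1},\qquad \lambda_j=d_j^2-2(e_{j+1}-e_j).
\label{tests}
\end{eqnarray}
The first imitates a translation of the density profile, and the second a
change of its contrast. Both are admissible, because
$\sum_jI\chi_j=\sum_j(x_j\rho_jf_j+\lambda_j)=0$. In Appendix \ref{ap:A} we
show that their second variations are
\begin{eqnarray}
I^2Q_1&=&\sum_{\rm bonds}\Big[(2P+b\gamma)d^4-2I^2\varepsilon d^3\Big],
\label{Q1}\\
I^2Q_2&=&\sum_{\rm bonds}\Big[2I^2\varepsilon d^3
-\big(\tfrac32P+(\tfrac12+b)\gamma\big)d^4\Big].
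\label{Q2}
\end{eqnarray}
In particular,
\begin{equation}
I^2(Q_1+Q_2)=\sum_{\rm bonds}\big[2d^2ee'-(2+b)d^4\big].
\label{trace}
\end{equation}
We also show there that $\sum gd^2=0$, and that replacing $\chi$ by
$\chi-\tau gd^2/I$ in the first perturbation gives
\begin{equation}
I^2Q_3=I^2Q_1-\sum_{\rm bonds}\tau(2-\tau b)\,g^2d^4
\label{Q3}
\end{equation}
for any constant $\tau$.

\subsection{The density profile of a stable condensate}

We first show that the density has a single well. Interpolate $\psi$ linearly
between the sites, with coordinate $\xi$, and let a dot denote $d/d\xi$. Then
${\rm Im}(\psi^*\dot\psi)=I$, and $\rho(\xi)=|\psi|^2>0$ obeys
\begin{equation}
\frac{1}{\sqrt\rho}\frac{d^2\sqrt\rho}{d\xi^2}
=\frac{I^2}{\rho^2}+\sum_j(x_j-2)\,\delta(\xi-j).
\label{ermakov}
\end{equation}
Let $f$ be periodic, continuous and piecewise smooth, with
$\sum_j\rho_jf_j=0$ and $\int f/\rho\,d\xi=0$. Take $\zeta=\psi(f+i\eta)$ with
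$\dot\eta=-2If/\rho$. The inequality
$\sum_j|\zeta_{j+1}-\zeta_j|^2\leq\int|\dot\zeta|^2d\xi$ and an integration by
parts give
\begin{equation}
Q\leq{\cal L}[f]\equiv\int\Big(\rho\dot f^2-\frac{4I^2f^2}{\rho}\Big)d\xi
+2\sum_j\rho_j^2f_j^2 .
\label{L}
\end{equation}

For an integer $l$, the reflected state $\tilde\psi(\xi)=\psi^*(l-\xi)$ is a
stable solution with the same $I$ and $\mu$. Put $\Delta=\tilde\rho-\rho$ and
$a=(\tilde\rho/\rho)^{1/2}$. By (\ref{ermakov}),
\[
\frac{1}{a}\frac{d}{d\xi}(\rho\dot a)
=\frac{I^2}{\rho}(a^{-4}-1)+\sum_j\rho_j\Delta_j\,\delta(\xi-j).
\]
Let $\Omega$ be a maximal interval on which $\Delta\neq0$. Multiply by
$F=(a^4-a^{-2})/3$ and integrate over $\Omega$. Since
$F-(a^2-1)=(a^2-1)^3/3a^2$, we have $\rho\Delta F\geq\Delta^2$, and so
\[
\int_\Omega\rho\dot a^2(a^2+a^{-4})\,d\xi+\sum_{j\in\Omega}\Delta_j^2
\leq\int_\Omega\frac{I^2}{\rho}(1-a^{-4})F\,d\xi .
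\]
Take $f=\Delta/\rho$ and $\tilde f=\Delta/\tilde\rho$ on $\Omega$, and zero
elsewhere. The last inequality yields
\begin{equation}
{\cal L}[f]+\tilde{\cal L}[\tilde f]\leq-\frac83I^2\int_\Omega
\frac{(a^2-1)^4(a^2+1)}{\rho\,a^6}\,d\xi<0 .
\label{nodal}
\end{equation}

Suppose that there are four such intervals. Combine the four pairs
$(f,\tilde f)$ with arbitrary real coefficients. There are only three
constraints, since the atom number condition is the same for $\psi$ and
$\tilde\psi$. Some nonzero combination satisfies all three. The intervals are
disjoint, so (\ref{L}) and (\ref{nodal}) give $Q+\tilde Q<0$, which is
impossible. As $\Delta$ is odd under the reflection, it follows that $\Delta$
cannot take both signs on the same side of the mirror axis.

Write $\sum_j\rho_je^{2\pi ij/M}=-Ae^{i\vartheta}$ with $A\geq0$. For every
$l$,
\[
A\sin\Big(\frac{\pi l}{M}-\vartheta\Big)=\sum_{l/2<j<(l+M)/2}
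(\rho_j-\rho_{l-j})\sin\frac{\pi(2j-l)}{M},
\]
and the nonzero terms on the right all have the same sign. Any two sites are
exchanged by some reflection. Hence $A>0$, and $\rho_j$ is a nondecreasing
function of the angular distance of the site $j$ from $\vartheta$. After a
translation and a reflection,
\begin{equation}
\rho_0\leq\rho_1\leq\rho_{-1}\leq\rho_2\leq\rho_{-2}\leq\cdots .
\label{order}
\end{equation}

\emph{From now on we label the sites $0,1,\ldots,M-1$ by their position in the
list (\ref{order}), and the prime refers to the end of a bond with the higher
label.} The bonds are $\bond{k}{k+2}$ for $0\leq k\leq M-3$, the bottom bond
$\bond01$, and the top bond $\bond{M-2}{M-1}$. The quantities
$\rho_k,x_k,h_k,K_k$ are nondecreasing in $k$. We need five properties.

\medskip
\noindent(a) \emph{On $\bond{k}{k+2}$ we have $d>0$ and $t,t'\geq0$. On the
bottom bond $e\leq0$, and on the top bond $e\geq0\geq e'$. Only the bottom
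bond can have $b\leq0$, and it satisfies $b\geq-m/(M-1)$.}

The signs of $e,e'$ follow from (\ref{rec}) and (\ref{order}). If $d=0$ on
$\bond{k}{k+2}$, then $e=e'=0$, and (\ref{rec}) makes the density uniform.
Next, $2b=x\rho+e>0$ whenever $e\geq0$. The lower bound comes from (\ref{Q})
with $f=0$, $\chi=1-M$ on the bottom bond and $\chi=1$ on the others.

\medskip
\noindent(b) \emph{Except on the bottom bond, $x'ee'\leq Xd^2$. Hence, by
(\ref{gamma}), $\gamma\geq\rho\varepsilon^2/X$ whenever $d>0$.}

This is clear on the top bond. On $\bond{M-3}{M-1}$ it follows from
$0\leq x'e'\leq d$ and $e\leq Xd$. If a minus sign marks the bond just below a
given one, (\ref{rec}) gives
\[
X_-d_-^2-xe_-e=(Xd^2-xee')+xe\,dd_- ,
\]
and the claim follows by descending induction.

\medskip
\noindent(c) \emph{If $x'X\geq4$ on a bond with $d>0$, then $t\geq X/2$.}

Otherwise $t'>X/2$. The density then rises on the next bond by
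$d_+=(x't'-1)d>d$, and there $t_+=1/(x'-1/t')<X/2\leq X_+/2$. The same
situation recurs, so the density would rise forever.

\medskip
\noindent(d) \emph{If $M\geq5$, then $K_k\geq2$ for $k\geq2$.}

At the site 2, let $d_-$ and $d$ refer to $\bond02$ and $\bond24$. By (a),
$0<e\leq(h-d_-)d_-$ and $e\leq(h+d)d$. If $d\geq d_-$, then
$xe\geq2d_-\geq2e/h$. If $d\leq d_-$, then $x\geq1/(h+d)+1/(h-d_-)\geq2/h$.

\medskip
\noindent(e) \emph{If $M\geq5$ and $t>0$ on $\bond02$, then $x_0h_2\geq1$.}

Let $b_{kl}$ refer to $\bond kl$, and put $e=b_{02}-b_{01}>0$. From (\ref{rb})
and (a), $b_{24}\geq b_{13}$. Therefore
\[
e\leq x_2\rho_2-x_1\rho_1=(\rho_2-\rho_1)(x_1+\rho_2)\leq x_0e\,h_2 .
\]

\section{Stability analysis}

\subsection{Non-uniform condensates}

\begin{itemize}\item\textbf{Three sites}\end{itemize}

With cyclic indices, (\ref{rec}) gives $e_j=-d_{j+1}/x_j$. The sum
$\sum d^2ee'$ is then proportional to $\sum_j(x_{j+1}-x_j)x_{j+2}=0$. Also
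$\sum bd^4\geq0$, by (a) and because $b_{01}+b_{02}>0$ and
$d_{01}\leq d_{02}$. Thus (\ref{trace}) gives $Q_1+Q_2<0$.

\begin{itemize}\item\textbf{Four sites}\end{itemize}

Here (\ref{rec}) reads
\[
x_0(b_{02}-b_{01})=x_3(b_{23}-b_{13})=\rho_2-\rho_1,\qquad
x_1(b_{13}-b_{01})=x_2(b_{23}-b_{02})=\rho_3-\rho_0 .
\]
Eliminating the $b$'s shows that $\rho_1=\rho_2$ or $x_0x_3=x_1x_2$. In the
first case $ee'=0$ and $b>0$ on every bond, so $Q_1+Q_2<0$.

In the second case we use $x_0\rho_0+x_3\rho_3=x_1\rho_1+x_2\rho_2$, both
sides being the sum of all the $b$'s. Since $\mu+\sum_kx_k>0$, this gives
$x_0+x_3=x_1+x_2$. Hence $\rho_0=\rho_1$ and $\rho_2=\rho_3$. The two bonds
with $d>0$ have $\varepsilon=1/x'-1/x<0$, $b>0$ and $\gamma\geq0$. Thus
(\ref{Q2}) gives $Q_2<0$.

\begin{itemize}\item\textbf{Five or more sites}\end{itemize}

Choose $\tau=5/(3m)$. From (\ref{Q1}), (\ref{Q2}) and (\ref{Q3}),
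\begin{equation}
I^2(2Q_2+Q_3)=\sum_{\rm bonds}\big[I^2(2\varepsilon d^3-d^4)-Rd^4\big],
\qquad R\equiv b^2+(1+b)\gamma+\tau(2-\tau b)g^2 .
\label{T}
\end{equation}
The term $\varepsilon d^3=(e'-e)d^2$ is cubic in the density modulation and
has no fixed sign. It can be traded for quartic terms. With cyclic indices,
(\ref{rec}) gives
\[
d_je_{j+1}-d_{j-1}e_{j-1}=Y_je_jD_j+d_j^3+d_{j-1}^3,\qquad
\sum\varepsilon d^3=-\sum_jx_je_j^2D_j .
\]
Multiply the first identity by $w_je_j$, with arbitrary weights $w_j$, and
sum. Together with the second, this gives
\begin{equation}
\sum_{\rm bonds}\varepsilon d^3=\sum_{\rm bonds}Cd^4-\sum_{\rm sites}\omega,
\qquad C=wt+w't'-\frac{w-w'}{d}\,tt',\qquad \omega=(x-wY)e^2D .
\label{telescope}
\end{equation}
None of these terms depends on the orientation of the bonds.

The weight $w=x/Y$ cancels $\omega$, and by (d) it is well behaved away from
the bottom of the well. We take
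\begin{equation}
w_k=\frac{1}{h_k-\min(1/x_k,\,h_k/2)}\quad(1\leq k\leq M-2),\qquad
w_{M-1}=\frac{1}{h_{M-1}-1/x_{M-2}},\qquad
w_0=w_2\Big(1+\frac{2d_{02}}{h_2}\Big).
\label{weights}
\end{equation}
Then $\omega_k=0$ for $2\leq k\leq M-2$, and also for $k=1$ if $K_1\geq2$. At
the top, $x-wY=w(1-x_{M-1}/x_{M-2})\leq0$ and $D\leq0$, so
$\omega_{M-1}\geq0$ and it can be dropped.

Assign $\omega_0$ to the bond $\bond02$. Assign $\omega_1$ to $\bond13$ if
$\omega_1\geq0$, and to $\bond01$ if $\omega_1<0$. The latter can happen only
when $d_{01}>d_{13}$. On each bond with $d>0$ put
\[
\Lambda=2C-1-2\omega/d^4 ,
\]
where $\omega$ is the term assigned to it, or zero if there is none. Then
\begin{equation}
I^2(2Q_2+Q_3)\leq\sum_{\rm bonds}(I^2\Lambda-R)\,d^4 .
\label{final}
\end{equation}
In Appendix \ref{ap:B} we deduce from (a)--(e) that
\begin{equation}
I^2\Lambda\leq R\ \text{ on every bond with } d>0,\qquad
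I^2\Lambda<R\ \text{ on }\bond02 .
\label{bondineq}
\end{equation}
Hence $2Q_2+Q_3<0$. For every $M\geq3$ we have contradicted the stability of a
non-uniform state.

\subsection{Uniform condensates}

Let $\psi$ be stable and uniform, so that (\ref{Q}) holds also for $I=0$. If
$I\neq0$, then $x>0$ by (\ref{range}). If $I=0$, we still have $x\geq0$, and
$x=0$ would make the $b_j=\pm\rho$ alternate in sign. Two bonds would then
have $b<0$, and taking $\chi=\pm1$ on them would give $Q<0$. Thus $x>0$ in
both cases. By (\ref{rec}), $b_j$ is constant and positive, so $\psi$ is a
plane wave with $\cos p>0$. This proves part (i).

For such a wave, (\ref{Q}) separates into Fourier modes $k=2\pi l/M\neq0$.
After minimizing over $\chi$, the coefficient of the mode $k$ is a positive
multiple of
\[
\sin^2(k/2)-\sin^2p+r\cos p .
\]
Its smallest value occurs at $k=\pm2\pi/M$. It is positive for $|p|<p_c$,
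which gives a strict minimum up to the phase, and negative for
$p_c<|p|<\pi/2$.

Suppose finally that a plane wave with $|p|=p_c$ is a local minimum. Nearby
states of the same energy are then local minima too, and so are plane waves by
(i). The plane waves are isolated up to the phase, so the minimum is strict.
Decrease $r$ slightly. A strict minimum persists under a small change of the
functional, so the normalized states near this wave still contain a local
minimum. By (i), it must be the same plane wave. But $p_c$ is strictly
increasing in $r$, so this wave now has $|p|>p_c$ and is unstable. This
contradiction completes the proof of part (ii).

\subsection{Counting and relaxation}

Up to the global phase, the number of metastable states is the number of
integers $q$ with $|2\pi q+\Phi|<Mp_c$. For $\Phi=0$ it equals
\begin{equation}
2\Big\lceil\frac{Mp_c}{2\pi}\Big\rceil-1 .
\end{equation}
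When a change of $r$ or $\Phi$ takes a condensate across $|p|=p_c$, no local
minimum remains near it. The loss of superflow is therefore always
discontinuous.

The theorem also determines the outcome of dissipative relaxation. Consider
the gradient flow of (\ref{energy}) at fixed atom number, and suppose that no
allowed $p$ equals $\pm p_c$. Then \emph{almost every initial state converges
to a plane wave with $|p|<p_c$}. Indeed, every bounded trajectory of an
analytic gradient flow converges to a single critical point
\cite{Lojasiewicz}. By the theorem and Section IV\,B, all the other critical
points have a negative direction. The center-stable manifold theorem
\cite{Shub} gives each of them a neighborhood in which the trajectories that
never leave lie on a submanifold of positive codimension. Countably many such
neighborhoods suffice, and the flow preserves sets of measure zero. This last
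argument is standard \cite{Lee}.

\section{Summary and conclusions}

We have classified the local minima of the Gross-Pitaevskii energy of a
homogeneous repulsive Bose-Hubbard ring, for every size, coupling and flux.
Table \ref{tab} summarizes the result.

\begin{table}[h]
\caption{\label{tab}Energetic stability of all stationary condensates.}
\begin{tabular}{|c|c|}
\hline
Non-uniform density & $Q$ has a negative direction\\ \hline
Uniform density, not a plane wave & $Q$ has a negative direction\\ \hline
Plane wave, $|p|>p_c$ & $Q$ has a negative direction\\ \hline
Plane wave, $|p|=p_c$ & $Q\geq0$, but not a local minimum\\ \hline
Plane wave, $|p|<p_c$ & strict local minimum up to the phase\\ \hline
\end{tabular}
\end{table}

Gray solitons, soliton trains and density waves are never metastable, however
strongly the lattice pins them. The energetic phase diagram of the plane waves
is thus the whole metastability diagram of the ring.

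The result concerns the mean-field energy. It does not exclude that a saddle
point is dynamically stable in the absence of dissipation \cite{AVC,AC}. The
proof uses the equivalence of the sites, and it does not cover arrays with
weak links or disorder.

\appendix

\section{\label{ap:A}The second variation along the two perturbations}

On each bond, (\ref{bondvar}) and $\rho t'+\rho't=P+2b$ imply
\begin{equation}
2PX=\sigma(P+2b)+dg,\quad \sigma g=2P\varepsilon-d(P+2b),\quad
Xg=(P+2b)\varepsilon-2dtt',\quad g^2=P(\gamma+2b)-4I^2 .
\label{A1}
\end{equation}
With $\mu=\sigma-X$ these give
\begin{equation}
\rho'xe+\rho x'e'=gd^2+2bXd,\qquad
\rho x'e'-\rho'xe=d(P\varepsilon-\mu g)=2b\varepsilon d+d^2(P+2b-2tt').
\label{A2}
\end{equation}
The site quantity $O_j=e_j^2-d_jd_{j-1}$ equals $d^2(t^2-xt+1)$ at one end of
the bond and $d^2(t'^2-x't'+1)$ at the other. Hence
\begin{equation}
O'-O=gd^2,\qquad O'+O=\tfrac12d^2(\gamma+P+2b),
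\label{A3}
\end{equation}
and in particular $\sum gd^2=0$.

For any perturbation put $B=I[b\chi+I(f+f')]=P(f+f')+b\lambda$. Then
$PI\chi=bB+I^2\lambda$. Writing the quadratic form (\ref{Q}) as half the
product of its argument with its gradient gives
\begin{equation}
I^2Q=\sum_j\Big[B_jI\chi_j
+I^2f_j\big(2h_j\rho_jf_j+\lambda_j+\lambda_{j-1}\big)\Big].
\label{A4}
\end{equation}

\begin{itemize}\item\textbf{First perturbation}\end{itemize}

Here $\rho f=xe$ and $\rho'f'=x'e'$, so $B=gd^2$ by (\ref{A2}). The last
parenthesis in (\ref{A4}) is $-2(d_j^2-d_{j-1}^2)$. Each bond therefore
contributes
\[
BI\chi+2I^2d^2(f'-f)
=\frac{bg^2d^4-2I^2\sigma gd^3}{P}+2I^2\varepsilon d^3 .
\]
Inserting $\sigma g$ and $g^2$ from (\ref{A1}) gives (\ref{Q1}). A change
$\delta\chi$ adds $\sum(2BI\delta\chi+bI^2\delta\chi^2)$ to $I^2Q$, which
gives (\ref{Q3}).

\begin{itemize}\item\textbf{Second perturbation}\end{itemize}

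Here $\rho f=2d-xe$, $\rho'f'=x'e'-2d$ and $\lambda=d^2-2\varepsilon d$. By
(\ref{A2}) and (\ref{A3}),
\[
B=\tfrac12d^2(\gamma+P+4b)=O+O'+bd^2 .
\]
The last parenthesis in (\ref{A4}) is $-(d_j^2+d_{j-1}^2)$. Introduce
$\theta_j=(d_jb_{j-1}+d_{j-1}b_j)/\rho_j-2e_j$. Its values at the ends of a
bond are $\theta=e(xb-\sigma)/\rho$ and $\theta'=e'(x'b-\sigma)/\rho'$. From
(\ref{A1}) and (\ref{A2}),
\[
\theta'-\theta=I\chi,\qquad P(\theta+\theta')=(1+b)gd^2-2I^2Xd .
\]
Summation by parts gives
$\sum(O+O')(\theta'-\theta)=-\sum gd^2(\theta+\theta')$. Each bond then
contributes
\[
d^2\big[-g(\theta+\theta')+bI\chi-I^2(f+f')\big]
=\frac{d^2}{P}\Big[-(1+b)g^2d^2+2I^2Xgd+(b^2-I^2)B+2bI^2\lambda\Big].
\]
Inserting $Xg$ and $g^2$ from (\ref{A1}) gives (\ref{Q2}).

\section{\label{ap:B}Proof of the bond inequality (\ref{bondineq})}

Put $\kappa=5/(2m)$, $\cos\varphi=b/\sqrt P$ and $\sin^2\varphi=I^2/P$. For
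$b\geq0$ we have $\tau b\leq\frac53\cos\varphi$. Moreover
$\frac53(2-\frac53\cos\varphi)\geq\frac52\sin^2\varphi$, since the difference
is a quadratic in $\cos\varphi$ with no real root. Hence, if $b\geq0$ and
$\gamma\geq0$,
\begin{equation}
R\geq b^2+\sin^2\varphi\,(\gamma+\kappa g^2)
\geq\sin^2\varphi\,\Big(\kappa+\frac1P\Big)g^2 .
\label{B1}
\end{equation}
The second step uses the last form of (\ref{gamma}) and
$b^2-2b\sin^2\varphi+4\sin^4\varphi\geq0$. On such a bond it is enough to
prove $P\Lambda\leq\gamma+\kappa g^2$, or $P\Lambda\leq(\kappa+1/P)g^2$.

We shall also use the elementary implication
\begin{equation}
z>0,\quad z(z-\mu)\geq4\quad\Longrightarrow\quad z^2\geq2m ,
\label{B2}
\end{equation}
which follows by treating $z\geq2$ and $z<2$ separately for each sign of
$\mu$. As $h(h-\mu)=2K$, it gives $h^2\geq2m$ whenever $K\geq2$.

\subsection{The bonds that do not contain the site 0}

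Put $s=\min(1/x,h/2)$, so that $w=1/(h-s)$. Let $\tilde w=1/(h'-s)$ and
$W=w\tilde w\leq4/(hh')$. If $w'$ is replaced by $\tilde w$, the quantity $C$
becomes $\tilde C$, with $2\tilde C-1=W[(\varepsilon-d)^2-s^2]$. We claim that
\begin{equation}
\Lambda\leq W\big[(\varepsilon-d)^2-s^2\big],\qquad X^2\geq2m,\qquad
\text{and, if }\mu>0,\quad W\leq\frac2m,\quad\frac{\mu d}{\sigma}\leq\frac s2 .
\label{B3}
\end{equation}

\emph{Case $K\geq2$.} On the top bond $w'=\tilde w$. On the others
$w'\leq\tilde w$ and $\partial C/\partial w'=t'(t+d)/d\geq0$. This gives the
first inequality. The rest follow from $X^2\geq h^2\geq2m$,
$d\leq2-x\leq1/x=s$ and $\mu\leq\sigma/2$.

\emph{Case $K<2$.} By (d) this is the bond $\bond13$. There (\ref{rec}) and
(\ref{order}) give $xt\geq1$ and $x't'\geq1$. With $v=2-K>0$ we have
\begin{equation}
w=\frac2h,\quad \tilde w=\frac{2}{h+4d},\quad
w'-\tilde w=\frac{v-dh}{Y'(h+4d)},\quad
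\frac{\omega_1}{d^4}=\frac{vt^2(2-xt)}{hd},\quad 2-xt=v-xd+xt' .
\label{B4}
\end{equation}
If $v\leq dh$, then $w'\leq\tilde w$ and we conclude as before. If $v>dh$,
then $2-xt\geq xt'$, so $\omega_1$ is assigned to this bond and
$\omega_1/d^4\geq vtt'/(hd)$. Since $Y'\geq1$ and $t\geq1/x>h/2$,
\[
C-\tilde C\leq\frac{vt'(t+d)}{d(h+4d)}\leq\frac{vtt'}{hd},
\]
and the first inequality of (\ref{B3}) holds again.

Next, $X=t+t'\geq1/x+1/x'$. Thus $X(X-\mu)=X(x+x')\geq4$, and $X^2\geq2m$ by
(\ref{B2}). Let $\mu>0$. As $x'\leq2$, the same bound gives
$1/x\leq\mu+x+\frac32$, and hence $x\geq1/m$. Then $2X-3d=2\mu+5x-x'>0$, so
$h(h+4d)=X^2+d(2X-3d)\geq2m$ and $W\leq2/m$. Finally,
$d/\sigma\leq(2-x)/(2\mu+x+2)$, and
\[
(2\mu+x+2)h-4\mu(2-x)\geq2\mu^2-6\mu+\frac{9\mu+4}{m}
=\frac{2(\mu-1)^2(\mu+1)+2-\mu}{m}>0 .
\]
This gives $\mu d/\sigma\leq h/4=s/2$ and completes (\ref{B3}).

\medskip
\emph{Conclusion for $\mu\leq0$.} We have $X(\varepsilon-d)=2g-\mu\varepsilon$.
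By (b) and the Cauchy-Schwarz inequality,
\[
P\Lambda\leq\frac{4P}{hh'}\Big(\frac{4}{\kappa X^2}+\frac{\mu^2}{\rho X}\Big)
(\gamma+\kappa g^2).
\]
Now $\kappa X^2\geq5$, $h'\geq2\rho'$, and
$h'X\geq(|\mu|+2\rho')(|\mu|+\rho')\geq4|\mu|\rho'$. The factor in front of
$\gamma+\kappa g^2$ is therefore at most $(2\rho+|\mu|)/h=1$.

\emph{Conclusion for $\mu>0$.} Put $y=2g/\sigma$, so that $Py^2\leq g^2$ and
$\varepsilon-d=y-\mu d/\sigma$. By (\ref{B3}),
$(\varepsilon-d)^2\leq(|y|+s/2)^2\leq\frac43y^2+s^2$. Hence
$P\Lambda\leq\frac43Wg^2$. Since $\frac54W\leq\kappa$ and $W\leq4/P$, we have
$\frac43W\leq\kappa+1/P$, as required.

\subsection{The bond $\bond02$ when $t>0$}

Put $\nu=w_2/h_2=x'/(Y'h')$, so that $w=w'+2\nu d$ and $C=w'X-2\nu t(h-t)$. At
the site 0 we have $D\geq d$ and
\[
x-wY=\frac{d}{Y'}\Big[1+\frac{2x'(1+2xd)}{h'}\Big]
\geq d\Big(\frac{1}{Y'}+2\nu\Big).
\]
It follows that
\begin{equation}
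Y'\Lambda\leq(1-2t^2)+x'h\,(1-4t/h').
\label{B5}
\end{equation}
If $x'X\geq4$, then $X\geq2$, and (c) gives $t\geq X/2$. As $h'\leq2X$, we get
$\Lambda<0<R$.

Let $x'X<4$. For any real $z$,
\[
(z-2t)^2\geq(z^2-2)(1-2t^2),\qquad (z-2t)^2\geq h'(2z-h')(1-4t/h').
\]
By (\ref{gamma}), $\gamma\geq(z-2t)^2$ both for $z=X$ and for
$z=\sqrt{4+\rho X}>X$. Also $g^2\geq P(y_0-2t)^2$ with $y_0=2\rho X/\sigma$,
and $y_0\geq h$ when $\mu\geq0$. Consequently
\begin{eqnarray}
\gamma+\kappa g^2&\geq&\big[2+P+\kappa P(y_0^2-2)_+\big](1-2t^2),\label{B6}\\
\gamma+\kappa g^2&\geq&h'\big[h+\kappa P(2y_0-h')_+\big](1-4t/h').\label{B7}
\end{eqnarray}
We show that each of the two terms of (\ref{B5}), multiplied by $P/Y'$, is at
most $\frac12(\gamma+\kappa g^2)$.

\emph{First term.} It suffices that $2P/Y'$ not exceed the bracket in
(\ref{B6}). This is clear if $P\leq2$ or $Y'\geq2$. It is also clear if
$\mu\leq0$, because then $Y'\geq\max(1,2\rho'^2-1)\geq P$. In the remaining
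case $K'<3$, and (e) gives $x\geq x'/K'>x'/3$. Thus $d<2x$ and
$y_0^2\geq h^2\geq P$. Since $P>2$ and $m\leq\sqrt P+2$, we have
$\kappa P\geq1$, and the bracket is at least $2P$.

\emph{Second term.} Put $c=K'/Y'\in(1,2]$. By (\ref{B7}) it suffices that
\begin{equation}
2cP\leq h'^2+\kappa h'^2P\,(2y_0-h')_+/h .
\label{B8}
\end{equation}
If $c\rho\leq2x'$, which includes the case $\mu\leq0$, then
$2cP\leq4x'\rho'\leq h'^2$. Otherwise $\mu>0$. Property (e) gives $cd\leq x'$,
so $\rho>2d$. We use $\kappa h'^2\geq5$, $(2y_0-h')/h\geq1-2d/\rho$ and
$h'^2\geq3\rho'(x'+\rho'/4)$. After division by $\rho'$, the right side of
(\ref{B8}) exceeds the left by at least
\[
\big(\tfrac{23}{4}-2c\big)\rho+3x'-\tfrac{37}{4}d
\geq\big(\tfrac94-c\big)d>0 .
\]

Thus $P\Lambda\leq\gamma+\kappa g^2$. As $b>0$, (\ref{B1}) gives
$I^2\Lambda\leq R-b^2<R$.

\subsection{The bottom bond, and the bond $\bond02$ when $t=0$}

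Write $t=-u\leq0$, so that $C=w'X+(w-w')u(h+u)/d$. From (\ref{weights}),
$w_2h_2\leq w_1h_1\leq2$. Hence $w'X\leq2$ and
$w_1\geq w_2+2\nu(\rho_2-\rho_1)$. On both bonds, therefore,
$w-w'\leq2\nu d$, with $\nu\leq2/h_2^2\leq1/m$.

A negative $\omega_1$ can occur only if $K_1<2$. In the notation of
(\ref{B4}) we then have $t'<d<d_{01}$ and $v(xd-xt'-v)\leq x^2d^2/4$, so
\[
|\omega_1|\leq\frac{(xe)^2d^3}{4h}=\frac{(d+d_{01})^2d^3}{4h_1}
\leq\frac{d_{01}^5}{h_1}.
\]
In that case $w'X=2-2d_{01}/h_1$ on the bottom bond, which absorbs this term.

In all cases we obtain the first of the bounds
\begin{equation}
\Lambda\leq3+\frac{4u(h+u)}{m},\qquad \gamma\geq4+P,\qquad
g^2\geq P^2+2Pu(h+u),\qquad m\leq\sqrt P+2\leq\frac{P+5}{2}.
\label{B9}
\end{equation}
The others follow from (\ref{gamma}), from $g=\rho X+\sigma u$, and from
(\ref{range}).

If $b\geq0$, then
\[
\gamma+\kappa g^2-P\Lambda\geq4-2P+\frac{5P^2}{P+5}
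=\frac{3P^2-6P+20}{P+5}>0 .
\]

If $b=-\beta<0$, then $\tau(2-\tau b)\geq10/(3m)$ and
$I^2\Lambda\leq3P-3\beta^2+4Pu(h+u)/m$. For $\beta\leq1$,
\[
R-I^2\Lambda\geq4\beta^2+(1-\beta)(4+P)-3P+\frac{20P^2}{3(P+5)}
\geq\frac{11P^2-36P+45}{3(P+5)}>0 .
\]
For $\beta>1$, property (a) gives $\beta\leq m/4$. Then $\mu>2$,
$P\geq\mu^2\geq m$, and $(\beta-1)/P\leq1/(4m)$. The last form of
(\ref{gamma}) gives $R\geq\beta^2-(\beta-1)(4+2\beta)+3g^2/m$, and hence
\[
R-I^2\Lambda\geq2\beta^2-2\beta+4>0 .
\]
This completes the proof of (\ref{bondineq}).

\end{document}
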